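\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\bL}{\mathbf L}
\newcommand{\G}{\mathcal G}\newcommand{\X}{\mathcal X}
\newcommand{\RR}{\mathcal R}\newcommand{\V}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}\DeclareMathOperator{\im}{im}

\title[Higher resonance schemes]{The local structure of the Aomoto complex and higher resonance schemes}
\author{Claude}
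\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local structure of the universal Aomoto complex of a
matroid. Near any point it is pulled back from a graded complex along
the quotient by an explicit linear subspace. This locates all
associated primes of the Koszul modules in every degree, embedded ones
included, and gives a combinatorial formula for the Aomoto--Betti
numbers and a bigraded refinement of propagation. In degree one, the
projective resonance scheme of an arrangement was recently shown to be
reduced. We show that this fails in higher degrees: there are rational
arrangements whose resonance schemes have components with nilpotents of
arbitrarily high order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The propagation theorems of Denham, Suciu and Yuzvinsky \cite{DSY} rest
on the fact that a certain complex resolves a single module. The jump
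loci are then unions of supports of the $\Ext$ modules of that module.
Propagation says how the loci are nested. It does not say where they
lie, or what the modules look like along them. We take up these two
questions for arrangements and matroids, in all degrees.

\subsection{Resonance schemes}
Let $M$ be a simple matroid of rank $n+1\ge2$ on a set $E$. Put
$H=\{a\in\C^E:\sum a_i=0\}$ and $S=\C[H]$. Let $A$ be the projective
Orlik--Solomon algebra, so that $A^1=H$. The \emph{universal Aomoto
complex} $\bL=A\otimes S$ is the complex of free $S$-modules whose fiber
at $a$ is $(A,a\cdot)$. Its jump loci are the resonance varieties
\[
\RR^k_d=\{a\in H:\dim H^k(A,a\cdot)\ge d\},\qquad \RR^k=\RR^k_1 .
\]
By Eisenbud, Popescu and Yuzvinsky \cite{EPY}, whose proof applies to
any matroid, $\bL$ resolves the module $F(M)=H^n(\bL)$. The
\emph{Koszul modules}
\[
B_k=H_k(\Hom_S(\bL,S))=\Ext_S^{n-k}(F(M),S)
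\]
are the infinitesimal Alexander invariants. Their supports are the
support loci studied in \cite[\S3.3 and \S6.2]{DSY}, and
$\operatorname{Spec}(S/\ann B_k)$ is the $k$-th \emph{resonance scheme}.

Degree one is well understood. The components of $\RR^1$ come from
multinets \cite{LY,FY07}. The scheme structure controls the Chen ranks
\cite{CS,AFRS24}, and Aprodu, Farkas, Raicu and Suciu \cite{AFRS26} have
just proved Suciu's conjecture by showing that the first resonance of an
arrangement is separable. In particular, it is reduced away from the
origin. In higher degrees, the varieties $\RR^k_d$ of a complex
arrangement are unions of linear spaces \cite{CO,Li}. Bounds for them
are given in \cite{De}, and they are computed for Schubert matroids in
\cite{DU}. These results concern only the underlying sets.

\subsection{Local structure}
Let $\G$ be the set of connected flats other than $\emptyset$ and $E$.
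For $X\in\G$ and $\X\subseteq\G$, write
\[
a(X)=\sum_{i\in X}a_i,\qquad
W_\X=\{a\in H: a(X)=0\text{ for all }X\in\X\}.
\]
Call $\X$ \emph{balanced} if there are positive integers $m_X$,
$X\in\X$, such that $\sum_{X\ni i}m_X$ is independent of $i\in E$. The
empty family is balanced. The base points of a multinet satisfy an
equation of this kind.

For real $a\in H$, let $N(a)=\{X\in\G:a(X)<0\}$. Given a set $N$ of this
form, let $W_N$ be the complex span of all real $a$ with $N(a)=N$, and
put $\Omega_N=\{b\in H:b(X)\ne0\text{ for all }X\in N\}$.

\begin{theorem}\label{thm:local}
For each such $N$, we have $W_N=W_\X$ for a balanced family $\X$. There
is a bounded complex of finitely generated graded free
$\C[H/W_N]$-modules whose pullback to $\Omega_N$ is quasi-isomorphic to
$\bL|_{\Omega_N}$. Every point of $H$ lies in $W_N\cap\Omega_N$ for some
$N$.
\end{theorem}

Thus $\bL$, with every scheme attached to it, is locally the product of
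a linear space and a cone. The cone does not change as we move along the
linear space.

\begin{theorem}\label{thm:ass}
Every associated prime of $B_k$ is the ideal of $W_\X$ for a balanced
family $\X$ of connected flats of rank at most $k+1$. The same holds for
the ideal of every irreducible component of $\RR^k_d$. Every associated
prime of $F(M)$ is the ideal of $W_\X$ for some balanced family $\X$.
\end{theorem}

The statement includes embedded primes, and no realization of $M$ is
needed. On the level of sets, it replaces the upper bound by covers in
\cite[Thm.~3.14]{De} with equations for each component. Characteristic
zero is essential \cite{Fa}.

\subsection{Hodge numbers and propagation}
The nested set complex of $\G$ carries a coefficient system
$\tau\mapsto A_\tau$, whose values are Orlik--Solomon algebras of direct
sums of minors of $M$. Let $H^{p,q}(N)$ be the cohomology of the complex
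with terms $\bigoplus_{\tau\subseteq N,\,|\tau|=q}A^p_\tau$; see
\S\ref{subsec:hodge}.

\begin{theorem}\label{thm:hodge}
If $b\in W_N\cap\Omega_N$, then
\[
\dim H^k(A,b\cdot)=\sum_{p+q=k}\dim H^{p,q}(N).
\]
If $H^{p,q}(N)\ne0$ and $p+q<n$, then $H^{p+j,q-j+1}(N)\neq0$ for some
$j\ge1$.
\end{theorem}

The right side involves only the matroid and a set of flats. The last
assertion refines propagation of resonance.

\subsection{Arrangements}
Suppose $M$ is realized by an arrangement in $\PP^n$ with complement
$U$. The character torus is $T=\{t\in(\C^*)^E:\prod t_i=1\}$. Put
$t_X=\prod_{i\in X}t_i$. Balanced families also govern the
characteristic varieties $\V^k_d(U)$, including their translated
components and isolated points.

\begin{theorem}\label{thm:cv}
Every irreducible component of $\V^k_d(U)$ is a connected component of
$\{t\in T:t_X=1\text{ for all }X\in\X\}$, for a balanced family $\X$ of
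connected flats of rank at most $k+1$.
\end{theorem}

This is a short consequence of classical Hodge theory, in the spirit of
Budur's polytopes \cite{Bu}. It sharpens the nonresonance theorems of
Cohen, Dimca and Orlik \cite{CDO} and Xie \cite{Xie}; the balancing
condition appears in the latter. It gives a finite combinatorial list of
candidates, but does not decide which translated ones occur.

One might hope that the cones in Theorem~\ref{thm:local} are generically
reduced, as they are in degree one away from the origin. They are not.

\begin{theorem}\label{thm:nonred}
For each $r\ge3$ there is an arrangement in $\PP^{2r}$, defined over
$\Q$, and a linear space $W$ of dimension $r+1$ with the following
properties. It is an irreducible component of both $\RR^{2r-1}$ and the
support of $B_{2r-1}$, and its ideal $P$ satisfies
\[
P^{r-2}\,(B_{2r-1})_P\ne0 .
\]
In particular, the resonance scheme is nonreduced at the generic point
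of $W$. For $r=3$, twelve hyperplanes suffice.
\end{theorem}

\subsection{Outline}
In \S\ref{sect:gysin} we recall a resolution of $A$ by Chow rings. The
main idea, in \S\ref{sect:kahler}, is to exchange the Gysin and
restriction maps along the flats where $a$ is negative. After this
exchange, the differential and multiplication by $a$ satisfy the
K\"ahler identities. The formalism is modeled on polarized
Hodge--Lefschetz modules \cite{Sa,GN} and on the $dd^c$ argument of
\cite{DGMS}. Theorems~\ref{thm:local}--\ref{thm:hodge} are proved in
\S\ref{sect:local}, and Theorems~\ref{thm:cv} and~\ref{thm:nonred} in
\S\ref{sect:arr}.

\section{The Gysin complex of a matroid}\label{sect:gysin}

In this section and the next, coefficients are real.

\subsection{Chow rings}
We regard $H_\R$ as the space of linear forms on $\R^E/\R\mathbf 1$. Let
$\Sigma$ be the nested set fan of the building set $\G\cup\{E\}$. It is
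unimodular of dimension $n$, has one ray through the indicator vector of
each $X\in\G$, and is supported on the Bergman fan \cite{FS}. It is a
subfan of a projective fan \cite{FY04}, so it has a strictly convex
piecewise linear function. We identify cones with subsets of $\G$.

The Chow ring $\CH$ is the quotient of $\R[x_X:X\in\G]$ by the monomials
$x_\sigma=\prod_{X\in\sigma}x_X$ with $\sigma\notin\Sigma$ and by the
relations
\begin{equation}\label{eq:lin}
\sum_{X\in\G}a(X)\,x_X=0\qquad(a\in H_\R).
\end{equation}
Put $\CH_\sigma=\CH/\ann(x_\sigma)$. This is zero if
$\sigma\notin\Sigma$. Otherwise, by Poincar\'e duality, it is the Chow
ring of the star fan of $\sigma$, with top degree $n-|\sigma|$ and
degree map $u\mapsto\deg(x_\sigma u)$. Fix the class $\ell\in\CH^1$ of a
strictly convex function.

\begin{theorem}[\cite{AHK}, {\cite[Thm.~1.6]{ADH}}]\label{thm:HR}
Let $\sigma\in\Sigma$, $m=n-|\sigma|$ and $2j\le m$. The ring
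$\CH_\sigma$ satisfies Poincar\'e duality, and
$\ell^{m-2j}\colon\CH^j_\sigma\to\CH^{m-j}_\sigma$ is bijective. The
form $(-1)^j\deg(x_\sigma\ell^{m-2j}uv)$ is positive definite on the
kernel of $\ell^{m-2j+1}$ in $\CH_\sigma^j$.
\end{theorem}

\subsection{Gysin and restriction maps}
Order $\G$, and let $e_X$, $X\in\G$, be exterior variables. Define
\[
V=\bigoplus_{\sigma\in\Sigma}\CH_\sigma\, e_\sigma ,
\]
the quotient of the algebra $\CH\otimes\bigwedge(e_X)$ by the ideal
$\bigoplus_\sigma\ann(x_\sigma)e_\sigma$. We give
$\CH^j_\sigma e_\sigma$ the degree $2j+|\sigma|$. Let $R_X$ be left
multiplication by $e_X$, and let $G_X$ be $x_X$ times contraction with
$e_X$. Both are well defined on $V$ and have degree one. Writing
$\{\,,\}$ for the anticommutator, we have
\begin{equation}\label{eq:cliff}
\{R_X,R_Y\}=\{G_X,G_Y\}=0,\qquad
\{G_X,R_Y\}=\begin{cases}x_X&\text{if }X=Y,\\0&\text{otherwise.}\end{cases}
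\end{equation}
The derivation $G=\sum G_X$ kills $e_a=\sum a(X)e_X$, by \eqref{eq:lin}.

For $\tau\in\Sigma$, let $\tau^\perp\subseteq H_\R$ consist of the forms
vanishing on $\tau$, and let
$V^\tau=\bigoplus_{\sigma\cap\tau=\emptyset}\CH_{\sigma\cup\tau}e_\sigma$
be the analogous complex for the star fan of $\tau$. The next result is
the tropical Deligne resolution, applied to the star fans of $\Sigma$,
together with Zharkov's description of $A$. See also \cite{BDF}.

\begin{theorem}[{\cite[Thm.~1.6]{AP}}, \cite{Zh}]\label{thm:deligne}
The image of the algebra map $\bigwedge\tau^\perp\to V^\tau$,
$a\mapsto e_a$, maps isomorphically onto $H(V^\tau,G)$. For
$\tau=\emptyset$, this image is $A$.
\end{theorem}

\section{K\"ahler identities}\label{sect:kahler}

\subsection{Adjoints}
Let $h$ act on $V^k$ by $k-n$. By Theorem~\ref{thm:HR}, there is an
operator $\Lambda$, preserving each $\CH_\sigma e_\sigma$, such that
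$(\ell,h,\Lambda)$ is an $\mathfrak{sl}_2$-triple.

\begin{lemma}\label{lem:adj}
There is a positive definite inner product on $V$ for which
\[
R_X^*=[\Lambda,G_X],\qquad G_X^*=-[\Lambda,R_X]\qquad(X\in\G).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the symmetric form for which the summands of $V$ are
orthogonal and $\Phi(ue_\sigma,ve_\sigma)=\deg(x_\sigma uv)$. Then $R_X$
and $G_X$ are $\Phi$-adjoint. Let $C$ act on $\CH^j_\sigma e_\sigma$ by
$(-1)^j$, put $w=\exp(\ell)\exp(-\Lambda)\exp(\ell)$, and define
$\langle u,v\rangle=\Phi(Cu,wv)$.

If $u\in\CH^j_\sigma$ is primitive and $s=n-|\sigma|-2j$, then
\[
w(\ell^iu)=(-1)^i\frac{i!}{(s-i)!}\,\ell^{s-i}u .
\]
So the summands of the Lefschetz decomposition are orthogonal. On each
of them, $\langle\,,\rangle$ is a positive multiple of the form in
Theorem~\ref{thm:HR}. Hence it is an inner product.

The operator $C$ commutes with $R_X$ and anticommutes with $G_X$.
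Therefore $R_X^*=w^{-1}G_Xw$ and $G_X^*=-w^{-1}R_Xw$. If $Y$ is $R_X$ or
$G_X$, then $[\ell,Y]=0$ and $[h,Y]=Y$. So $Y$ is a highest weight
vector of weight one in $\operatorname{End}(V)$. In the two-dimensional
representation, $w^{-1}$ and $\Lambda$ agree on such a vector. Thus
$w^{-1}Yw=[\Lambda,Y]$.
\end{proof}

\subsection{Exchanging the two maps}
For $N\subseteq\G$ and $b\in H_\R$, define
\[
d_N=\sum_{X\notin N}G_X+\sum_{X\in N}R_X,\qquad
\delta_b=\sum_{X\notin N}b(X)R_X+\sum_{X\in N}b(X)G_X .
\]
By \eqref{eq:lin} and \eqref{eq:cliff},
\begin{equation}\label{eq:anti}
d_N^2=0,\qquad\{\delta_b,\delta_c\}=0,\qquad
\{d_N,\delta_b\}=\sum_Xb(X)x_X=0 .
\end{equation}
Give $\CH^j_\sigma e_\sigma$ the bidegree
$(p,q)=(j+|\sigma\setminus N|,\ j+|\sigma\cap N|)$. Then $d_N$ has
bidegree $(0,1)$ and $\delta_b$ has bidegree $(1,0)$.

We will use one elementary operation twice. If we multiply each
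$e_\sigma$ by $\prod_{X\in\sigma}\lambda_X$, for invertible scalars
$\lambda_X$, then conjugation replaces $R_X$ by $\lambda_XR_X$ and $G_X$
by $\lambda_X^{-1}G_X$.

\begin{proposition}\label{prop:ddc}
Let $a\in H_\R$ and $N=N(a)$. Then the inclusion
$(\ker\delta_a,d_N)\to(V,d_N)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Rescale by $\lambda_X=a(X)^{-1/2}$ if $a(X)>0$, by $|a(X)|^{1/2}$ if
$a(X)<0$, and by $1$ otherwise. Then $d_N$ becomes $\partial+G_0$ and
$\delta_a$ becomes $\partial'$, where $G_0=\sum_{a(X)=0}G_X$ and
\begin{align*}
\partial&=\sum_{a(X)>0}|a(X)|^{1/2}G_X+\sum_{a(X)<0}|a(X)|^{1/2}R_X,\\
\partial'&=\sum_{a(X)>0}|a(X)|^{1/2}R_X-\sum_{a(X)<0}|a(X)|^{1/2}G_X.
\end{align*}
These three operators square to zero and anticommute. Grade $V$ by the
number of $X\in\sigma$ with $a(X)=0$. This grading is preserved by
$\partial$ and $\partial'$ and lowered by $G_0$. Passing to the
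associated graded complexes, it suffices to show that
$(\ker\partial',\partial)\to(V,\partial)$ is a quasi-isomorphism.

Lemma~\ref{lem:adj} gives the K\"ahler identities
\[
\partial^*=-[\Lambda,\partial'],\qquad \partial'^*=[\Lambda,\partial].
\]
Applying $[\Lambda,\,\cdot\,]$ to $\partial'^2=0$ gives
$\{\partial',\partial^*\}=0$. Applying it to $\{\partial,\partial'\}=0$
gives $\{\partial,\partial^*\}=\{\partial',\partial'^*\}$. Call this
common Laplacian $\Delta$. It commutes with $\partial$, $\partial'$ and
$\partial^*$, and $V=\ker\Delta\oplus\im\Delta$.

Both $\partial$ and $\partial'$ vanish on $\ker\Delta$. On $\im\Delta$,
the operator $\partial^*\Delta^{-1}$ is a contracting homotopy for
$\partial$. It anticommutes with $\partial'$, so it also contracts
$\ker\partial'\cap\im\Delta$. Hence both complexes have cohomology
$\ker\Delta$.
\end{proof}

\section{Local structure and its consequences}\label{sect:local}

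From now on we extend scalars to $\C$.

\subsection{The local models}
Let $K_N$ be the complex $V\otimes S$ whose differential at $b\in H$ is
$d_N+\delta_b$. It is a complex by \eqref{eq:anti}. If
$V^{p,q}\otimes S_m$ is given internal degree $m-p$, then the
differential preserves internal degree.

By the graded Nakayama lemma, a homogeneous map between bounded
complexes of finitely generated graded free $S$-modules is a homotopy
equivalence as soon as its fiber at $0$ is a quasi-isomorphism.

\begin{lemma}\label{lem:chart}
The complexes $\bL$ and $K_N$ are quasi-isomorphic over $\Omega_N$.
\end{lemma}

\begin{proof}
For $N=\emptyset$, the operator $\delta_b$ is multiplication by $e_b$.
So $A\subseteq V$ gives a homogeneous chain map $\bL\to K_\emptyset$. It
is a homotopy equivalence by Theorem~\ref{thm:deligne}. Over $\Omega_N$,
rescale by $\lambda_X=b(X)$ for $X\in N$ and by $1$ otherwise. This
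conjugates $d_N+\delta_b$ into $\sum_X(G_X+b(X)R_X)$, the differential
of $K_\emptyset$.
\end{proof}

\begin{lemma}\label{lem:stiemke}
Let $\X\subseteq\G$. Suppose that every $\nu\in H_\R$ with $\nu(X)\ge0$
for all $X\in\X$ lies in $W_\X$. Then $\X$ is balanced.
\end{lemma}

\begin{proof}
By Stiemke's theorem of the alternative, there is a relation
$\sum m_X\nu(X)=0$ on $H_\R$ with all $m_X>0$. The functionals are
rational, so we may take the $m_X$ to be integers. The relation says
that $\sum_{X\ni i}m_X$ is independent of $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\mathcal C=\{a\in H_\R:N(a)=N\}$, a nonempty convex cone. Let $\X$
be the set of flats in $\G$ on which all of $\mathcal C$ vanishes.
Adding elements of $\mathcal C$, we find $a_0\in\mathcal C$ with
$a_0(X)\neq0$ for all $X\notin\X$. If $\nu$ is real and nonnegative on
$\X$, then $a_0+\varepsilon\nu\in\mathcal C$ for small $\varepsilon>0$.
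It follows that $W_N=W_\X$, and that $\X$ is balanced by
Lemma~\ref{lem:stiemke}.

Now take a nonzero $a\in\mathcal C$ and put $Z=\ker\delta_a$. By
\eqref{eq:anti}, $Z\otimes S$ is a graded subcomplex of $K_N$. By
Proposition~\ref{prop:ddc}, its inclusion is a homotopy equivalence. The
operator $\delta_b|_Z$ depends only on $b$ modulo $\C a$. So if
$\pi\colon H\to H$ is a linear projection with kernel $\C a$, then
\[
\pi^*K_N\simeq\pi^*(Z\otimes S)=Z\otimes S\simeq K_N .
\]
Choose a basis $a_1,\dots,a_m\in\mathcal C$ of $W_N$ and extend it to a
basis of $H$. Let $\pi_i$ kill $a_i$ and fix the other basis vectors.
Applying the last equivalence $m$ times gives
\begin{equation}\label{eq:cyl}
K_N\simeq(\pi_1\cdots\pi_m)^*K_N .
\end{equation}
The map $\pi_1\cdots\pi_m$ factors through $H/W_N$. With
Lemma~\ref{lem:chart}, this proves the second assertion.

Finally, let $b\in H$ and $\mathcal Y=\{X\in\G:b(X)=0\}$. The subspace
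$W_{\mathcal Y}$ is rational, so it contains a real $a$ that vanishes on
no flat outside $\mathcal Y$. For $N=N(a)$ we have $b\in\Omega_N$. Also
$\X\subseteq\mathcal Y$, so $b\in W_N$.
\end{proof}

\subsection{Associated primes}

\begin{proof}[Proof of Theorem~\ref{thm:ass}]
The module $B_k$ and the variety $\RR^k_d$ depend only on $A^{\le k+1}$.
If $n>k+1$, this is unchanged when $M$ is truncated to rank $k+2$. The
proper connected flats of the truncation are the connected flats of $M$
of rank at most $k+1$. So we may ignore the condition on ranks.

Let $B$ be $B_k$ or $F(M)$, and let $P$ be an associated prime with zero
set $Y$. Choose $b\in Y$ such that $b(X)=0$ only for those $X$ that
vanish on all of $Y$. The last paragraph of the previous proof gives a
set $N$ with $b\in\Omega_N$ and $Y\subseteq W_N$.

Over $\Omega_N$, Theorem~\ref{thm:local} identifies $B$ with the
pullback of a $\C[H/W_N]$-module. The ring $S$ is a polynomial ring over
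$\C[H/W_N]$, so the associated primes of such a pullback are extended
from $\C[H/W_N]$. Hence $Y$ is invariant under translation by $W_N$.
Since $Y\subseteq W_N$, we get $Y=W_N$.

Likewise, $\RR^k_d$ agrees over $\Omega_N$ with the preimage of a closed
subset of $H/W_N$, and the same argument applies to its components.
\end{proof}

\subsection{Hodge numbers}\label{subsec:hodge}
For $\tau\in\Sigma$, let $A_\tau$ be the quotient of $\bigwedge H$ by
the alternating forms that vanish on every cone containing $\tau$. Thus
$A_\emptyset=A$, and there are surjections $A_\tau\to A_{\tau'}$ for
$\tau\subseteq\tau'$. Define
\[
C^{p,q}(N)=\bigoplus_{\tau\in\Sigma,\ \tau\subseteq N,\ |\tau|=q}A^p_\tau .
\]
With the simplicial coboundary this is a complex in $q$, and
$H^{p,q}(N)$ denotes its cohomology. For instance, $H^{0,q}(N)$ is the
reduced cohomology in degree $q-1$ of the nested set complex restricted
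to $N$. Closely related groups, for generic half-spaces, were studied by
Adiprasito and Bj\"orner \cite{AB}.

\begin{lemma}\label{lem:cech}
The cohomology of $(V,d_N)$ in bidegree $(p,q)$ is $H^{p,q}(N)$.
\end{lemma}

\begin{proof}
Introduce further exterior variables $f_X$, $X\in N$, and put
\[
V'=\bigoplus_{\sigma\subseteq\G,\ \tau\subseteq N}
\CH_{\sigma\cup\tau}\,e_\sigma f_\tau .
\]
The differential is $G+\sum_{X\in N}f_X\wedge$, where $G$ acts on the
variables $e_X$ as before. Give $\CH^j_{\sigma\cup\tau}e_\sigma f_\tau$
the bidegree $(j+|\sigma|,\ j+|\tau|)$. We find both complexes inside
$V'$.

The terms with $\sigma\cap N=\emptyset$ form a subcomplex. Renaming
$f_X$ as $e_X$ identifies it with $(V,d_N)$. Filter the quotient by
$|\sigma|$. In the associated graded complex $\sigma$ is fixed, and
contraction with $f_X$, for some $X\in\sigma\cap N$, is a contracting
homotopy. So the quotient is acyclic.

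Next fix $\tau$, and consider the algebra
$V'_\tau=\bigoplus_\sigma\CH_{\sigma\cup\tau}e_\sigma$ with differential
$G$. The image of $\bigwedge H$ under $a\mapsto e_a$ is $A_\tau$. Choose
$b_X\in H$, for $X\in\tau$, dual to the rays of $\tau$. Replacing each
$e_X$ by the cocycle $e_{b_X}$ gives an isomorphism of differential
algebras
\[
V'_\tau\cong\textstyle\bigwedge(e_{b_X}:X\in\tau)\otimes V^\tau .
\]
By Theorem~\ref{thm:deligne}, $A_\tau\to V'_\tau$ is a
quasi-isomorphism. Filtering by $|\tau|$ shows that
$C(N)=\bigoplus A_\tau f_\tau\to V'$ is one as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
By \eqref{eq:cyl}, the fibers of $K_N$ at $b\in W_N$ and at $0$ have the
same cohomology. The formula now follows from Lemmas~\ref{lem:chart}
and~\ref{lem:cech}.

Similarly, translation identifies the localization of $K_N$ at $0$ with
that of $\bL$ at a point of $W_N\cap\Omega_N$. Since $\bL$ is exact
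outside degree $n$ and $K_N$ is graded, $K_N$ is exact outside degree
$n$. Its minimal model is therefore a minimal free resolution, with
$\bigoplus_{p+q=k}H^{p,q}(N)\otimes S(p)$ in cohomological degree $k$.
If $k<n$, no minimal generator in degree $k$ is a cocycle. Its image has
a nonzero coefficient of some degree $j\ge1$, on a generator belonging
to $H^{p+j,q-j+1}(N)$.
\end{proof}

Thus the numbers $\dim H^{p,q}(N)$ are the graded Betti numbers of a
graded local model of $F(M)$.

\begin{example}
Let $M$ be the matroid of the complete graph on four vertices, with
perfect matchings $E_1,E_2,E_3$. Let $a$ take the values $1,1,-2$ on
them. Then $N(a)$ consists of the two elements of $E_3$. We find
$H^{0,1}=0$, while $H^{1,0}$ is spanned by
$\mathbf 1_{E_1}-\mathbf 1_{E_2}$. For $-a$, the negative flats span two
disjoint edges, so $\dim H^{0,1}=1$ and $H^{1,0}=0$. Both computations
give $\dim H^1(A,a\cdot)=1$.
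\end{example}

\section{Hyperplane arrangements}\label{sect:arr}

\subsection{Characteristic varieties}

\begin{proof}[Proof of Theorem~\ref{thm:cv}]
By the Lefschetz theorem, we may pass to a generic section and assume
$n\le k+1$. Let $Y$ be the wonderful compactification of $U$, with
boundary $D=\bigcup_{X\in\G}D_X$.

A unitary character has the form $t=\exp(-2\pi i\alpha)$ with
$\alpha\in H_\R$. The canonical extension of its local system $\C_t$ is
$\mathcal O_Y(\sum\lfloor\alpha(X)\rfloor D_X)$. By degeneration of the
Hodge spectral sequence \cite{Ti},
\[
\dim H^k(U,\C_t)=\sum_{p+q=k}\dim H^q\Bigl(Y,\Omega^p_Y(\log D)\otimes
\mathcal O_Y\bigl(\textstyle\sum\lfloor\alpha(X)\rfloor D_X\bigr)\Bigr).
\]
So this number depends only on the integers $\lfloor\alpha(X)\rfloor$.

Let $Z$ be a component of $\V^k_d(U)$, and let $\X$ consist of the flats
with $t_X=1$ on all of $Z$. By \cite{BW}, $Z$ is a torsion translate of
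a subtorus. So it contains a unitary point $t$ that lies on no other
component and has $t_X\ne1$ for $X\notin\X$.

If $\nu\in H_\R$ is nonnegative on $\X$, then replacing $\alpha$ by
$\alpha+\varepsilon\nu$ changes none of the integer parts, for small
$\varepsilon>0$. Hence $t\exp(-2\pi i\varepsilon\nu)\in Z$. This forces
$\nu\in W_\X$, so $\X$ is balanced. Letting $\nu$ range over the real
points of $W_\X$, we see that $Z$ contains the connected component of
$\{t_X=1,\ X\in\X\}$ through $t$.
\end{proof}

For $k<n$, a generic character has no cohomology in degree $k$
\cite{CDO}. So if $H^k(U,\C_t)\ne0$, there is a \emph{nonempty} balanced
family with $t_X=1$ for all its members. This recovers
\cite[Thm.~1.4]{Xie}, and we use it below.

\subsection{A family of arrangements}
Fix $r\ge3$ and a prime $p\ge r$. Put $E_0=\Z/p\times\{+,-\}$. For
$1\le i\le r$, let $\mu_i$ be the perfect matching of $E_0$ that pairs
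$(j,+)$ with $(j+i,-)$. Any two of these matchings form a single cycle
of length $2p$. Choose general functions $c_i\colon E_0\to\Q$ subject to
being constant on the pairs of $\mu_i$, and set
\[
f_e=z_0-\sum_{i=1}^rc_i(e)z_i\qquad(e\in E_0).
\]
For $I\subseteq\{1,\dots,r\}$, let $\PP_I\subseteq\PP^r$ be the subspace
where $z_l=0$ for all $l\notin I\cup\{0\}$. On the line $\PP_{\{i\}}$,
the forms $f_e$ coincide exactly in the pairs of $\mu_i$.

\begin{lemma}\label{lem:general}
If $m=|I|\ge2$, then any $m+1$ of the forms $f_e$ are independent on
$\PP_I$.
\end{lemma}

\begin{proof}
Let $E'\subsetneq E_0$ have $m+1$ elements, and let
$C_i\subseteq\Q^{E_0}$ be the space of functions constant on the pairs
of $\mu_i$. We need $c_i\in C_i$, $i\in I$, whose restrictions to $E'$
are independent modulo constants. By Rado's theorem, it suffices that
any $s\ge1$ of the spaces $C_i|_{E'}$ span a space of dimension at least
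$s+1$.

For $s=1$ this holds because $|E'|\ge3$. For $i\neq j$, the annihilator
of $C_i+C_j$ is spanned by the sign function, which has full support.
So $C_i+C_j$ maps onto $\Q^{E'}$, which settles the case $s\ge2$.
\end{proof}

\begin{lemma}\label{lem:nonres}
Let $J\subseteq I$ and $m=|I|\ge2$. Let $Z\subseteq\PP_I$ be the
complement of the hyperplanes $f_e=0$, $e\in E_0$, and $z_l=0$,
$l\in J$. If a character $t$ is nontrivial on every meridian, then
$H^k(Z,\C_t)=0$ for $k\ne m$.
\end{lemma}

\begin{proof}
Consider a circuit with at most $m+1$ elements, and restrict to the
subspace where its coordinate forms vanish. By Lemma~\ref{lem:general},
the circuit must consist of a pair of some $\mu_i$ together with all
$z_l$, $l\in I\setminus\{i\}$. Such a set is a flat of rank $m$. So
these circuits and the singletons are the only proper connected flats.

As $Z$ is affine, we need only consider $k<m$. If $H^k(Z,\C_t)\ne0$,
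there is a nonempty balanced family of these circuits. Say it covers
each element with weight $d>0$. Counting on $E_0$ shows that its total
weight is $pd$. If $J\ne I$, then $J$ is nonempty and every circuit
contains all $z_l$, $l\in J$. This gives $pd=d$. If $J=I$, counting on
the coordinate forms gives $(m-1)pd=md$. Both are impossible for
$p\ge3$.
\end{proof}

Now take $\PP^{2r}$ with coordinates $z_0,u_1,\dots,u_r,v_1,\dots,v_r$,
and put $z_i=u_i-v_i$. Let $U$ be the complement of the $2r+2p$
hyperplanes
\[
u_i=0,\qquad v_i=0,\qquad f_e=0 .
\]
Write $a_{u_i},a_{v_i},a_e\in S$ for the coordinates on $H$, and put
$\beta_i=a_{u_i}+a_{v_i}$. Let $I_i\subseteq S$ be the ideal generated
by the sums $a_e+a_{e'}$ over the pairs of $\mu_i$. Define $W$ by the
vanishing of all $\beta_i$ and all $I_i$. Any two of the ideals $I_i$
already force $(a_e)$ to be a multiple of the sign function. In
particular, $\dim W=r+1$.

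\subsection{A nonreduced component}
Let $Q$ be an $S$-module of finite length supported at a point near $0$.
Let $\cQ$ be the local system on $U$ with fiber $Q$, on which each
meridian acts by $\exp(-2\pi i\,\cdot)$ of the corresponding coordinate.
The comparison theorem of \cite{ESV,STV} gives $S$-linear isomorphisms
\begin{equation}\label{eq:esv}
H^k(\bL\otimes_SQ)\cong H^k(U,\cQ).
\end{equation}

\begin{proposition}\label{prop:compute}
Suppose $Q$ is supported at a small point with no zero coordinate.
\begin{enumerate}
\item If $Q$ is one-dimensional and some $\beta_l$ acts nontrivially,
then $H^k(U,\cQ)=0$ for $k<2r$.
\item If all $\beta_l$ act by zero, then $H^k(U,\cQ)=0$ for $k<2r-1$,
and
\[
H^{2r-1}(U,\cQ)\cong
\Bigl\{(q_1,\dots,q_r)\in Q^r: I_iq_i=0,\ \sum q_i=0\Bigr\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_0\subseteq\PP^r$ be the complement of the hyperplanes $f_e=0$.
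Normalize one $f_e$ to be $1$. Then $U_0$ is open in $\C^r$, and
\[
U=\{(u,v)\in(\C^*)^{2r}:u-v\in U_0\}.
\]
Let $\pi\colon U\to U_0$ be the map $u-v$. Let $D\subseteq U_0$ be the
divisor $z_1\cdots z_r=0$, and let $j$ be the inclusion of its
complement. We first compute $R\pi_*\cQ$.

Near a point with $z_l=0$, the preimage of a small polydisc has the
factor $\{(u_l,v_l)\in(\C^*)^2:|u_l-v_l|<\varepsilon\}$. This factor is
homotopy equivalent to $(\C^*)^2$. The monodromy around $u_l=0$, minus
the identity, is invertible on $Q$. So $R\pi_*\cQ$ vanishes along $D$.

Off $D$, the substitution $(u_l,v_l)=z_l\cdot(w_l,w_l-1)$ makes $\pi$ a
product with fiber $(\C\setminus\{0,1\})^r$. Each factor of the fiber
contributes a split injective map $Q\to Q^2$ with cokernel $Q$. Hence
\[
R\pi_*\cQ\cong j_!\cQ_0[-r],
\]
where $\cQ_0$ has fiber $Q$, with monodromy $\exp(-2\pi ia_e)$ around
$f_e=0$ and $\exp(-2\pi i\beta_l)$ around $z_l=0$.

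Let $J$ be the set of $l$ for which $\beta_l$ acts nontrivially. Along
$z_l=0$ with $l\in J$, extension by zero agrees with the derived direct
image. Across the other components of $D$, the local system $\cQ_0$
extends. For $I\supseteq J$, put
\[
Z_I=\{z\in U_0\cap\PP_I: z_l\ne0\text{ for all }l\in J\}.
\]
Resolving the extension by zero by the restrictions to the $Z_I$, we
obtain a spectral sequence
\[
E_1^{s,t}=\bigoplus_{I\supseteq J,\ |I|=r-s}H^t(Z_I,\cQ_0)
\ \Longrightarrow\ H^{r+s+t}(U,\cQ).
\]
By Lemma~\ref{lem:nonres} and induction on the length of $Q$, the terms
with $|I|\ge2$ all have $s+t=r$. So the only possible term with $s+t<r$
is $E_1^{r-1,0}$.

If $J\ne\emptyset$, this term vanishes, since $\cQ_0$ is then nontrivial
on any curve $Z_I$ that occurs. If $J=\emptyset$, then
$H^0(Z_{\{i\}},\cQ_0)=\{q\in Q:I_iq=0\}$. The differential to
$E_1^{r,0}=Q$ is the sum of the inclusions, up to signs. Both claims
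follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonred}]
Put $B=B_{2r-1}$, and fix a small $a\in W$ with no zero coordinate.
Apply \eqref{eq:esv} and Proposition~\ref{prop:compute} to the residue
fields at points $b$ near $a$. We find $H^k(A,b\cdot)=0$ for $k<2r-1$.
Moreover, $H^{2r-1}(A,b\cdot)\ne0$ exactly when all $\beta_l$ and at
least two of the ideals $I_i$ vanish at $b$, that is, when $b\in W$.

The minimal model of $\bL$ at such a point thus begins in degree $2r-1$.
Consequently,
\[
\Hom_S(B,Q)\cong H^{2r-1}(\bL\otimes_SQ)
\]
for every $Q$ of finite length supported there. It follows that $W$ is
an irreducible component of $\RR^{2r-1}$ and of the support of $B$.

Let $\zeta$ be a primitive $p$-th root of unity. Consider the plane in
$H$ with coordinates $x,y$ obtained from $a$ by adding $\zeta^jx$ to
$a_{(j,+)}$ and $\zeta^jy$ to $a_{(j,-)}$, for all $j$. This gives a
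surjection $S\to\C[x,y]$. It sends each $\beta_l$ to $0$, the ideal
$I_i$ to $(x+\zeta^iy)$, and the ideal $P$ of $W$ to $(x,y)$.

Let $Q$ be the space of polynomials of degree at most $r-2$ in
$\xi,\eta$, on which $x$ and $y$ act as $\partial/\partial\xi$ and
$\partial/\partial\eta$. The form $(\eta-\zeta^i\xi)^{r-2}$ is killed by
$I_i$. These $r$ forms lie in a space of dimension $r-1$, so there is a
nontrivial relation
\[
\sum_{i=1}^r\gamma_i(\eta-\zeta^i\xi)^{r-2}=0 .
\]
By Proposition~\ref{prop:compute}, its terms define an element of
$\Hom_S(B,Q)$. Multiplying this element by $y^{r-2}$ gives
$(r-2)!\,(\gamma_1,\dots,\gamma_r)\ne0$. Hence $P^{r-2}B$ is nonzero at
$a$. The admissible points $a$ are Zariski dense in $W$, so
$P^{r-2}B_P\ne0$. For $r=p=3$, the arrangement has twelve hyperplanes.
\end{proof}

\begin{example}
For $r=p=3$, the spectral sequence gives $\dim H^5(A,a\cdot)=2$ and
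$\dim H^6(A,a\cdot)=28$ at a general point of $W$. Inside the subspace
where the $\beta_l$ vanish, the ideals $I_1,I_2,I_3$ define three skew
lines in the projective space $\PP^3$ transverse to $W$. The restriction
of $B_5$ to this transversal is the Hartshorne--Rao module of those
lines, with Hilbert function $(2,2)$.
\end{example}

\begin{question}
Theorem~\ref{thm:nonred} begins in degree five, while \cite{AFRS26}
excludes such behavior in degree one. Can a resonance scheme have a
nonreduced component of positive dimension in degree two, three or
four?
\end{question}

\end{document}
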